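# Which nonholonomic motions are vakonomic? The answer for every constraint and a generic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a smooth velocity constraint, linear or not, and a smooth Lagrangian. We prove that after adding a generic potential, a nonholonomic motion is vakonomic if and only if it stays in the *flat locus* of the constraint. This is a closed set defined by Lie brackets, independent of the Lagrangian. It is empty for every proper bracket-generating distribution, so the two dynamics then have no nonconstant arc in common. Where the constraint has nonzero curvature, the two kinds of motion cannot even share a $(2n+2)$-jet with nonzero velocity, $n$ being the dimension of the configuration space. This number is optimal. We also treat abnormal extremals. As a consequence, for a proper bracket-generating distribution of bounded step and an open dense set of metrics in every conformal class, no arc of a straightest curve is a shortest curve.

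## 1. Previous results and what is new

Cortés, de León, Martín de Diego and Martínez [CLMM] gave an algorithm that searches for the motions common to the nonholonomic and vakonomic dynamics of a system. They computed its output in examples and special classes. The best results known to me are of three kinds.

* **Criteria for a given system.** Favretti [Fa], Fernandez–Bloch [FB], Crampin–Mestdag [CM] and Jóźwikowski–Respondek [JR] give explicit criteria, mainly for systems of Chaplygin type. Lewis [Lew] treats kinetic-minus-potential Lagrangians with linear constraints, under analyticity or constant-rank hypotheses. He characterizes the existence of common normal or abnormal trajectories by the existence of certain flow-invariant generalized subbundles. Lewis–Shaltut [LS] give iterative formulae for this construction. These criteria do not say whether such subbundles typically exist.
* **Inequivalence in examples.** Lewis–Murray [LM] show that some motions of a ball on a rotating table are not vakonomic. Lemos [Lem] calls the two mechanics *completely inequivalent* if they have no common motion. He proves this for a coin on an inclined plane, apart from its straight-line motions.
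* **An "almost all" statement.** Vershik and Faddeev showed that for generic sub-Riemannian manifolds almost all shortest geodesics differ from straightest ones (as reported in [Al, §1]). This leaves room for families of common trajectories.

We determine **all** common motions for **every** admissible smooth constraint and **every** smooth Lagrangian, after perturbing only the potential. This is genericity in the sense of Mañé [Ma]. The main theorem assumes no linearity, symmetry, analyticity, constant rank of brackets, or regularity of the Lagrangian. To my knowledge Theorems A, C and D and Corollary B are new. We do not classify the exceptional potentials.

Two ideas in the proof have precedents. Jet counting is used for singular curves in [CJT]. The rarity of singular controls was studied by Sontag [So] and Coron [Co], and del Pino–Shin [dPS] proved that singular germs of analytic bracket-generating distributions have infinite codimension; see also [Bh]. We need a quantitative version for smooth systems with drift, and prove it in Lemma 2.

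## 2. Setting and statements

Everything is $C^\infty$, and function spaces carry the Whitney topology, in which residual sets are dense. Repeated indices are summed.

### The equations

Let $\dim Q=n$. Let $M\subset TQ$ be a submanifold of codimension $m$, with $1\le m<n$, and put $k=n-m$. As in [CLMM], we assume that $M$ is *admissible*: it is locally a graph
$$\dot q^\alpha=\Psi^\alpha(q,u),\qquad u^a=\dot q^a\qquad(1\le a\le k<\alpha\le n).$$
A coordinate domain $(q,u)$ of this kind on $M$ is called a *patch*. Write $f=(u,\Psi)$ and $\partial_A=\partial/\partial q^A$. Lower indices on $\Psi$ denote $u$-derivatives. On a patch define
$$\Gamma=f^A\partial_A,\qquad U_a=\partial/\partial u^a,\qquad Y_a=[U_a,\Gamma]=\partial_a+\Psi^\alpha_a\partial_\alpha .$$
Then
$$[U_b,Y_a]=\Psi^\alpha_{ab}\partial_\alpha,\qquad [\Gamma,Y_a]=\kappa^\alpha_a\partial_\alpha,\qquad \kappa^\alpha_a:=\Gamma\Psi^\alpha_a-Y_a\Psi^\alpha .$$

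A *motion* is a smooth curve $\gamma$ with $\dot\gamma\in M$ that is constant on no subinterval. For $L\in C^\infty(TQ)$ and $V\in C^\infty(Q)$, let
$$\mathcal E_A=\frac d{dt}\frac{\partial L}{\partial\dot q^A}-\frac{\partial L}{\partial q^A}+\partial_AV$$
be the Euler–Lagrange covector of $L-V$. A motion is *nonholonomic* if it obeys the d'Alembert–Chetaev principle
$$\mathcal E(Y_a)=0.\tag{1}$$

The Euler–Lagrange equations of $\lambda_0(L-V)+\lambda_\alpha(t)(\Psi^\alpha-\dot q^\alpha)$ are equivalent to
$$\lambda_0\mathcal E_\alpha=\dot\lambda_\alpha+\lambda_\beta\,\partial_\alpha\Psi^\beta,\tag{2}$$
$$\lambda_0\mathcal E(Y_a)+\lambda_\alpha K^\alpha_a=0,\qquad K^\alpha_a:=\Psi^\alpha_{ab}\dot u^b+\kappa^\alpha_a.\tag{3}$$
Here (2) is the $q^\alpha$-equation. Equation (3) is the $q^a$-equation plus $\Psi^\alpha_a$ times the $q^\alpha$-equation.

A motion is *vakonomic* if it solves (2)–(3) with $\lambda_0=1$ for some $\lambda$. It is *abnormal* if it solves them with $\lambda_0=0$ and $\lambda\ne0$. Intrinsically, $\lambda$ is a section of the conormal bundle of $M$ along $\dot\gamma$. It is smooth by (2).

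### The flat locus

Put $W_0=\Gamma$ and $W_a=U_a$. For a word $I=(i_1,\dots,i_l)$ in the letters $0,\dots,k$, let
$$B_{I,a}=[W_{i_1},[\dots,[W_{i_l},Y_a]\dots]].$$
For $l\ge1$ this field has only $\partial_\alpha$-components. Let $C^l_x\subset\mathbb R^m$ be the span of the vectors $B_{I,a}(x)$ with $1\le|I|\le l$. Define
$$\nu(x)=\min\{l:C^l_x\neq0\},\qquad \hat\nu(x)=\min\{l:C^l_x=\mathbb R^m\},$$
with $\min\emptyset=\infty$.

The **flat locus** is the closed subset $M_\flat=\{\nu=\infty\}$ of $M$. A point $x$ is **curved** if one of $[U_b,Y_a]$, $[\Gamma,Y_a]$, $[Y_b,Y_a]$ is nonzero at $x$. Curved points have $\nu\le2$, by the Jacobi identity
$$[U_b,[\Gamma,Y_a]]=[Y_b,Y_a]+[\Gamma,[U_b,Y_a]].\tag{4}$$

These notions do not depend on the patch. Let $\mathcal J^{-1}$ be the module of vertical fields of $M\to Q$. Let $\mathcal S=\Gamma+\mathcal J^{-1}$ be the set of second-order fields on $M$, and let $\mathcal J^{l+1}$ be the module generated by $\mathcal J^l$ and $[\mathcal S,\mathcal J^l]$. These objects are intrinsic, and $\dim\mathcal J^l_x=2k+\dim C^l_x$. The point $x$ is curved exactly when $[\mathcal S+\mathcal J^0,\mathcal J^0]_x\not\subset\mathcal J^0_x$.

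Suppose $M=D$ is a distribution. Then the $Y_a$ are a local frame of $D$ and $\Gamma=u^bY_b$. For a vector field $B$ on $Q$ we have $[U_b,B]=0$, $[\Gamma,B]=u^b[Y_b,B]$ and $[U_b,[\Gamma,B]]=[Y_b,B]$. Hence, for $x\in D_q$:

* $x$ is flat if and only if $\mathrm{Lie}_qD=D_q$;
* $x$ is curved if and only if $[D,D]_q\not\subset D_q$;
* if $D$ has step at most $s$ at $q$, meaning that brackets of length at most $s$ span $T_qQ$, then $\nu(x)\le\hat\nu(x)\le2(s-1)$.

### Results

Put
$$r(x)=\begin{cases}2n+1&\text{if $x$ is curved,}\\ 2^{\nu(x)}(2n+1)&\text{otherwise,}\end{cases}\qquad\quad \hat r(x)=2^{\hat\nu(x)}(2n+1).$$

**Theorem A.** *For every admissible $M$ and every $L$, there is a residual set of potentials $V\in C^\infty(Q)$ for which every nonholonomic motion $\gamma$ of $L-V$ has the following properties.*

*(a) $\gamma$ is vakonomic if and only if $\dot\gamma(t)\in M_\flat$ for all $t$.*

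*(b) If $x=\dot\gamma(t_0)\ne0$ and $\nu(x)<\infty$, no vakonomic motion has the same $(r(x)+1)$-jet as $\gamma$ at $t_0$.*

*(c) If $x=\dot\gamma(t_0)\ne0$ and $\hat\nu(x)<\infty$, no abnormal motion has the same $(\hat r(x)+1)$-jet as $\gamma$ at $t_0$.*

*Moreover, suppose that $Q$ is embedded in a Euclidean space and $r\le\rho$ on $M\setminus M_\flat$. Then (a) and (b) hold for Lebesgue-almost every polynomial $V$ of degree at most $\rho$.*

For example, every point is curved for the rolling penny, the constrained particle and the ball on a rotating table treated in [CLMM]. For each of them, almost every polynomial potential of degree at most $2n+1$ leaves no common motion. Without a potential, every nonholonomic motion of the penny is vakonomic.

**Corollary B.** *Let $D$ be a real-analytic distribution of rank $k$, and let $L$ have positive definite fibre Hessian. The following are equivalent.*

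1. *For some $V$, no motion is both nonholonomic and vakonomic.*
2. *This holds for a residual set of $V$.*
3. *$D$ has no $k$-dimensional integral manifold.*

For a Riemannian metric $g$, the nonholonomic motions of $\frac12g$ are Hertz's *straightest* curves.

**Theorem C.** *Let $D\ne TQ$ be a smooth bracket-generating distribution of bounded step (boundedness is automatic for compact $Q$). There is an open set $\mathcal O$ of Riemannian metrics, dense in every conformal class, with the following property. For $g\in\mathcal O$, no nonconstant arc of a straightest curve is a normal or abnormal sub-Riemannian extremal. In particular, no such arc, however short, minimizes length among horizontal curves with the same endpoints.*

**Theorem D (sharpness).** *For every $n\ge3$ there are an everywhere curved distribution on $\mathbb R^n$, a Riemannian kinetic energy $L$, and a nonempty open set of potentials with the following property. For each of these potentials, some nonholonomic motion and some vakonomic motion have the same $(2n+1)$-jet at a point of nonzero velocity.*

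So the order $2n+2$ in Theorem A(b) cannot be lowered. We do not claim that the factors $2^\nu$ and $2^{\hat\nu}$ are optimal.

## 3. Contacts

Throughout, $O(t^j)$ refers to $t\to0$.

Fix a patch. An **$r$-contact at $x$** is a smooth germ $(q,u,\lambda)(t)$ with $\dot q=f(q,u)$ and $(q,u)(0)=x$, which satisfies (2) and
$$\mathcal E(Y_a)=O(t^r),\qquad \lambda_\alpha K^\alpha_a=O(t^r).\tag{5}$$
It is *normal* if $\lambda_0=1$. It is *abnormal* if $\lambda_0=0$ and $\lambda(0)\ne0$.

**Lemma 1.** *For every $V$:*

*(i) A nonholonomic motion with $\dot\gamma\in M_\flat$ at all times is vakonomic.*

*(ii) If a vakonomic (respectively abnormal) motion has the same $(r+1)$-jet at $0$ as a nonholonomic motion, it defines a normal (respectively abnormal) $r$-contact.*

*Proof.* (i) On $M_\flat$ we have $\Psi^\alpha_{ab}=\kappa^\alpha_a=0$. So $K=0$ along $\gamma$, and (3) holds for every $\lambda$. Equation (2) is a linear ODE for $\lambda$. It can be solved with any initial value and continued from patch to patch.

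(ii) The expression $\mathcal E(Y_a)$ depends only on $(q,\dot q,\ddot q)$ and vanishes along the nonholonomic motion. It is therefore $O(t^r)$ along the other motion. Equation (3) then gives $\lambda K=O(t^r)$. ∎

The second condition in (5) involves neither $L$ nor $V$. We will show that it has codimension greater than $2n$ among jets. The remaining conditions will then be removed by varying $V$.

## 4. A lemma on control systems

A subset of a manifold has *codimension at least $c$* if it is covered by countably many submanifolds of codimension at least $c$. We repeatedly use the following criterion. If a smooth map to a Euclidean space vanishes on $S$ and has rank at least $c$ at each point of $S$, then $S$ has codimension at least $c$. Indeed, at each point of $S$ some $c$ components of the map have independent differentials.

Let $Z_0,\dots,Z_k$ be vector fields on a manifold $N$, and write $Z_I=Z_{i_1}\cdots Z_{i_j}$ for a word $I=(i_1,\dots,i_j)$. Let $\iota:\Pi\to N$ be a smooth map of manifolds. Fix integers $c,l\ge1$ and put $r=2^lc$. Let $\mathcal W$ be the space of polynomial maps $w:\mathbb R\to\mathbb R^k$ of degree less than $r$. For $(y,w)\in\Pi\times\mathcal W$, let $\xi$ be the germ solving
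$$\dot\xi=Z_0(\xi)+w^a(t)Z_a(\xi),\qquad \xi(0)=\iota(y).$$

**Lemma 2.** *Let $F\in C^\infty(N)$. The set of $(y,w)$ such that*
$$F\circ\xi=O(t^{r-c+1})\quad\text{and}\quad Z_IF(\iota(y))\ne0\ \text{ for some }|I|\le l$$
*has codimension at least $c$ in $\Pi\times\mathcal W$.*

*Proof. Step 1.* Let $h\in C^\infty(N)$, and let $\sigma\ge1$ satisfy $2\sigma+c-1\le r$. Let $E(h,\sigma)$ be the set of $(y,w)$ such that
$$h\circ\xi=O(t^{2\sigma+c-1}),\qquad (Z_ah)\circ\xi\ne O(t^\sigma)\ \text{ for some }a\ge1 .$$
We claim that $E(h,\sigma)$ has codimension at least $c$.

Fix a point of this set and such an index $a$. Let $\phi_{t,\tau}$ be the flow of the control system from time $\tau$ to time $t$. By variation of constants, the variation $\delta w^a=t^j$ produces
$$\delta(h\circ\xi)(t)=\int_0^tG(t,\tau)\tau^j\,d\tau,\qquad G(t,\tau)=dh\big(d\phi_{t,\tau}Z_a(\xi(\tau))\big).$$
The kernel $G$ is smooth, and $G(t,t)=(Z_ah)(\xi(t))$. So its Taylor series at $(0,0)$ has a lowest nonzero homogeneous part $\sum_{i=0}^dg_it^{d-i}\tau^i$, of degree $d\le\sigma-1$. Hence
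$$\delta(h\circ\xi)=R(j)\,t^{j+d+1}+O(t^{j+d+2}),\qquad R(j)=\sum_{i=0}^d\frac{g_i}{j+i+1}.$$

The rational function $R$ is nonzero because its summands have distinct poles. Its numerator has degree at most $d$. Therefore $R(j)\neq0$ for at least $c$ values $j\in\{0,\dots,d+c-1\}$. All these values are less than $r$, so the variations lie in $\mathcal W$.

The resulting variations of $h\circ\xi$ have distinct orders of vanishing, each at most $2d+c\le2\sigma+c-2$. So the first $2\sigma+c-1$ Taylor coefficients of $h\circ\xi$, as a smooth function of $(y,w)$, have rank at least $c$ at the chosen point. This proves the claim.

*Step 2.* Put $\sigma_i=2^ic-c+1$. Then
$$\sigma_0=1,\qquad \sigma_{i+1}=2\sigma_i+c-1,\qquad \sigma_l=r-c+1.$$
Suppose that $i<l$, $h\circ\xi=O(t^{\sigma_{i+1}})$ and $(y,w)\notin E(h,\sigma_i)$. Then $(Z_ah)\circ\xi=O(t^{\sigma_i})$ for all $a\ge1$. Since $\sigma_{i+1}-1\ge\sigma_i$, we also have
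$$(Z_0h)\circ\xi=\tfrac d{dt}(h\circ\xi)-w^a\,(Z_ah)\circ\xi=O(t^{\sigma_i}).$$

Now suppose that $F\circ\xi=O(t^{\sigma_l})$ and that $(y,w)$ lies in none of the finitely many sets $E(Z_IF,\sigma_{l-|I|-1})$ with $|I|<l$. Induction on $|I|$ gives $(Z_IF)\circ\xi=O(t^{\sigma_{l-|I|}})$ for all $|I|\le l$. All these functions therefore vanish at $t=0$. So the set in the lemma is covered by those finitely many sets. ∎

## 5. The codimension of $\lambda K=O(t^r)$

From now on $c=2n+1$.

Fix a patch. Let $J_r$ be the set of pairs $(q_0,u)$ where $u$ is an $\mathbb R^k$-valued polynomial of degree at most $r$ and $x=(q_0,u(0))$ lies in the patch. Each pair determines a germ $q(t)$ by $\dot q=f(q,u)$, $q(0)=q_0$, and hence a germ $K(t)$. Let $\Lambda_r$ be the space of $\mathbb R^m$-valued polynomials of degree at most $r$. Then
$$\dim(J_r\times\mathbb R^m)=2n+kr,\qquad \dim(J_r\times\Lambda_r)=2n+nr.\tag{6}$$

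**Lemma 3.** *Let $r=2^lc$.*

*(i) For $\mu\in\mathbb R^m$, let $\lambda$ solve (2) with $\lambda_0=0$ and $\lambda(0)=\mu$. The set*
$$\mathcal A_l=\{(q_0,u,\mu):\ \hat\nu(x)\le l,\ \mu\ne0,\ \lambda K=O(t^r)\}$$
*has codimension at least $c$ in $J_r\times\mathbb R^m$.*

*(ii) The set $\{(q_0,u):\nu(x)\le l,\ K=O(t^{r-c})\}$ has codimension at least $c$ in $J_r$.*

*Proof.* Let $N$ be the product of the patch with $\mathbb R^n$, with coordinates $(q,u,p)$. Take the control $w=\dot u$ and the fields
$$Z_0=f^A\partial_A-p_{A'}\,(\partial_Af^{A'})\,\frac{\partial}{\partial p_A},\qquad Z_a=U_a .$$
For any field $B=B^A(q,u)\partial_A$, direct differentiation gives $Z_i\langle p,B\rangle=\langle p,[W_i,B]\rangle$. So the functions $F_a=\langle p,Y_a\rangle$ satisfy
$$Z_IF_a=p_\alpha B^\alpha_{I,a}\qquad(|I|\ge1).$$

Define $\iota(x,\mu)=(x,p)$ by $p_\alpha=\mu_\alpha$ and $p_a=-\mu_\alpha\Psi^\alpha_a(x)$. Along $\xi$ we have $\dot p_\alpha=-p_\beta\partial_\alpha\Psi^\beta$, so $p_\alpha=\lambda_\alpha$. Moreover
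$$F_a(\xi(0))=0,\qquad \tfrac d{dt}F_a(\xi)=\langle p,[\Gamma,Y_a]+\dot u^b[U_b,Y_a]\rangle=\lambda_\alpha K^\alpha_a .$$
Thus $\lambda K=O(t^{r-c})$ implies $F_a\circ\xi=O(t^{r-c+1})$ for every $a$.

In (i), $C^l_x=\mathbb R^m$ and $\mu\ne0$. So some $Z_IF_a$ with $|I|\le l$ is nonzero at $\iota(x,\mu)$. Apply Lemma 2 to each $F_a$, with $y=(x,\mu)$.

In (ii), $C^l_x\neq0$, so the same nonvanishing holds for at least one of the $m$ standard basis vectors $\mu$. Apply Lemma 2 to each $F_a$ and each such fixed $\mu$, with $y=x$. ∎

**Lemma 4.** *Let $\mathcal N_r=\{(q_0,u,\lambda)\in J_r\times\Lambda_r:\lambda K=O(t^r)\}$.*

*(i) The part of $\mathcal N_r$ where $x$ is curved has codimension at least $r$.*

*(ii) If $r=2^lc$, the part of $\mathcal N_r$ where $\nu(x)\le l$ has codimension at least $c$.*

*Proof.* Split $\mathcal N_r$ according to the value of $\sigma=\min(r,\operatorname{ord}_{t=0}K)$.

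If $\sigma<r$, some entry $K^\alpha_a$ has order exactly $\sigma$. The variations $\delta\lambda_\alpha=t^j$, $0\le j<r-\sigma$, change the $a$-th component of $\lambda K$ by germs of orders $\sigma,\dots,r-1$. So, for every $\sigma\le r$:

$(*)$ The equations $\lambda K=O(t^r)$ have rank at least $r-\sigma$ with respect to $\lambda$.

To prove (ii), use $(*)$ when $\sigma<r-c$, and Lemma 3(ii) when $\sigma\ge r-c$.

To prove (i), it suffices to show that the equations $K=O(t^\sigma)$ have rank at least $\sigma$ with respect to $u$. These equations do not involve $\lambda$. Together with $(*)$ they then give a block triangular Jacobian of rank at least $r$.

We may assume $\sigma\ge1$. For each $j<\sigma$ we find a variation of $u$ for which $\delta K$ has order exactly $j$.

*Case 1: some $\Psi^\alpha_{ab}(x)\ne0$.* The variation $\delta u^b=t^{j+1}$ gives
$$\delta K^\alpha_a=(j+1)\Psi^\alpha_{ab}(x)\,t^j+O(t^{j+1}).$$

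*Case 2: all $\Psi^\alpha_{ab}(x)$ vanish.* Then $\kappa(x)=K(0)=0$. Since $x$ is curved, some $[Y_b,Y_a](x)$ is nonzero. The variation $\delta u^b=t^j$ gives $\delta q=O(t^{j+1})$ and
$$\delta K^\alpha_a=T^\alpha_{ab}\,t^j+O(t^{j+1}),\qquad T^\alpha_{ab}=\Big(j\,\tfrac d{dt}\Psi^\alpha_{ab}+\Psi^\alpha_{abe}\dot u^e+U_b\kappa^\alpha_a\Big)\Big|_{t=0}.$$
The first two terms of $T^\alpha_{ab}$ are symmetric in $a,b$, and so is the last term of (4). By (4), the skew part of $T^\alpha_{ab}$ is therefore $[Y_b,Y_a]^\alpha(x)$. Hence $T\ne0$, and some choice of $b$ gives a variation of order exactly $j$. ∎

## 6. Proofs of Theorem A and Corollary B

**Proposition 5.** *Fix countably many patches. For a residual set of $V$, none of the following exists at a point $x\neq0$ of any of these patches:*

* *a normal $c$-contact with $x$ curved;*
* *a normal $2^lc$-contact with $\nu(x)\le l$, for any $l\ge1$;*
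* *an abnormal $2^lc$-contact with $\hat\nu(x)\le l$, for any $l\ge1$.*

*Proof.* It suffices to treat one patch, one of the three cases, and one $l$. Let $r$ be the corresponding order. Let $S$ be the corresponding set from Lemma 4(i), Lemma 4(ii) or Lemma 3(i), restricted to $x\ne0$. The set $S$ does not depend on $V$. It has codimension at least $2n+1$. It is locally closed, hence a countable union of compact sets.

In the normal cases put $e=nr$. Let $\Xi_V:J_r\times\Lambda_r\to\mathbb R^e$ list the Taylor coefficients of order less than $r$ of the $n$ functions
$$\mathcal E(Y_a),\qquad \mathcal E_\alpha-\dot\lambda_\alpha-\lambda_\beta\partial_\alpha\Psi^\beta .$$
In the abnormal case put $e=kr$, and let $\Xi_V:J_r\times\mathbb R^m\to\mathbb R^e$ list those of the $\mathcal E(Y_a)$ only. In every case, (6) shows that $S$ is covered by countably many submanifolds $\Sigma$ with
$$\dim\Sigma<e.$$

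Replacing $u$ and $\lambda$ by their Taylor polynomials of degree $r$ changes $\mathcal E$, $K$ and $\dot\lambda$ only by $O(t^r)$. So a contact of the kind considered gives a zero of $\Xi_V$ on $S$. We must show that generically there is no such zero.

*At each point of $S$, the value of $\Xi_V$ is a surjective affine function of the $r$-jet of $V$ at $q_0$.* The vectors $Y_a,\partial_\alpha$ form a frame along $q(t)$. So it is enough to realize an arbitrary germ of covector field $\eta(t)$ as $dV(q(t))$. Since $\dot q(0)\ne0$, there are coordinates $y$ on $Q$ in which $q(t)=(t,0,\dots,0)$. Take
$$V(y)=\int_0^{y_1}\eta_1(\tau)\,d\tau+\sum_{i\ge2}y_i\,\eta_i(y_1).$$

Let $\mathcal P$ be a finite-dimensional space of functions that realizes every $r$-jet at every point of an open set $\Omega\subset Q$. Fix $V_0$, and restrict each $\Sigma$ to $q_0\in\Omega$, $x\ne0$. By the surjectivity just proved,
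$$\{(z,P)\in\Sigma\times\mathcal P:\ \Xi_{V_0+P}(z)=0\}$$
is a manifold of dimension $\dim\Sigma+\dim\mathcal P-e<\dim\mathcal P$. Its projection to $\mathcal P$ has measure zero. Hence:

$(**)$ For almost every $P\in\mathcal P$, the map $\Xi_{V_0+P}$ has no zero on the part of $S$ over $\Omega$.

For compact $S'\subset S$, the set of $V$ such that $\Xi_V$ has no zero on $S'$ is open. It is dense by $(**)$: take $\mathcal P$ to be the coordinate polynomials of degree at most $r$, multiplied by a compactly supported cutoff equal to $1$ near the base points of $S'$. Intersecting over countably many $S'$ that cover $S$ finishes the proof. ∎

**Proof of Theorem A.** Cover $M$ by countably many patches and take $V$ as in Proposition 5. The equations are autonomous, so we may assume $t_0=0$. Parts (b) and (c) then follow from Lemma 1(ii).

The "if" in (a) is Lemma 1(i). Conversely, let $\gamma$ be both nonholonomic and vakonomic. By (b), $\dot\gamma(t)\in M_\flat$ whenever $\dot\gamma(t)\ne0$. Such times are dense and $M_\flat$ is closed in $M$, so this holds for all $t$.

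For the last assertion, only contacts of order at most $\rho$ need to be excluded. Ambient polynomials of degree at most $\rho$ realize all jets of these orders on $Q$. Apply $(**)$ with $\Omega=Q$ and $V_0=0$. ∎

**Proof of Corollary B.** The implication $2\Rightarrow1$ is clear.

$1\Rightarrow3$. Suppose that $\Sigma$ is a $k$-dimensional integral manifold. For any $V$, the nonconstant Euler–Lagrange solutions of $(L-V)|_{T\Sigma}$ are nonholonomic motions. All brackets of sections of $D$ are tangent to $\Sigma$, so these motions lie in the flat locus. By Lemma 1(i) they are vakonomic.

$3\Rightarrow2$. By Nagano's theorem [Na], through each $q$ there passes a connected immersed submanifold whose tangent spaces are the spaces $\mathrm{Lie}\,D$. If $\mathrm{Lie}_qD=D_q$, this submanifold has dimension $k$ and is an integral manifold of $D$. So statement 3 implies that the flat locus is empty. Apply Theorem A(a). ∎

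**The output of the algorithm of [CLMM].** Let $D$ satisfy $[D,D]_q\not\subset D_q$ everywhere, and let $L$ have positive definite fibre Hessian. The algorithm starts from $S_1=\{g_b=0\}$, where $g_b=-\lambda_\alpha K^\alpha_b$ in our notation. Each pass keeps only points at which the vakonomic field $X_{vk}$ is tangent to a submanifold contained in the previous set.

By induction, $g_b,X_{vk}g_b,\dots,X_{vk}^jg_b$ vanish at any point that survives $j$ passes. By (3), the vakonomic solution through such a point is a normal $(j+1)$-contact. Proposition 5 therefore shows that, *for generic $V$, no point with nonzero velocity survives $2n$ passes.*

## 7. Proof of Theorem C

Let $D$ have step at most $s$, and put $r=4^{s-1}(2n+1)$. Choose a locally finite cover of $Q$ by compact sets $Q_i$, each inside a chart over which $D$ is a single patch. Let $\mathcal O$ be the set of metrics $g$ such that, for every $i$, the Lagrangian $\frac12g$ has no normal or abnormal $r$-contact at a unit vector of $D$ over $Q_i$.

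*The conclusion holds on $\mathcal O$.* Straightest curves have constant speed, because $\mathcal E(\dot\gamma)=0$. Rescale the speed to $1$. If an arc were a normal or abnormal extremal, that is, a solution of (2)–(3) for $\frac12g$, it would give an $r$-contact by Lemma 1(ii). By the Pontryagin maximum principle, every constant-speed length minimizer is a normal or abnormal extremal [ABB, Theorem 3.59]. So no arc minimizes length.

*Openness.* For $\frac12g$ we have
$$\mathcal E(Y_a)=g(Y_a,Y_b)\dot u^b+(\text{terms in }q,u).$$
So (1)–(2) have a unique solution for each $x$ and each $(\lambda_0,\lambda(0))\in\mathbb R^{m+1}$, and $\lambda(t)$ is linear in $(\lambda_0,\lambda(0))$. An $r$-contact solves this ODE up to an error $O(t^r)$. It therefore agrees up to $O(t^{r+1})$ with the exact solution having the same initial data.

Thus an $r$-contact exists at $x$ if and only if, for some $(\lambda_0,\lambda(0))$ in the unit sphere $\mathbb S^m$, the first $r$ Taylor coefficients of $\lambda K$ vanish along the exact solution. These coefficients depend continuously on the initial data and on a jet of $g$ of fixed finite order.

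Parametrize unit vectors by their directions in $\mathbb S^{k-1}$. For each $i$, the condition defining $\mathcal O$ says that a continuous map has no zero on the compact set $Q_i\times\mathbb S^{k-1}\times\mathbb S^m$. The cover is locally finite, so $\mathcal O$ is Whitney open.

*Density in a conformal class.* We use the Maupertuis–Jacobi correspondence. Fix $g$. Apply Proposition 5 with $L=\frac12g$ and $l=2(s-1)$. For a dense set of positive functions $\varphi$, the system with potential $V=-\varphi/2$ has no $r$-contact at a nonzero velocity. We show that $\varphi g\in\mathcal O$ for such $\varphi$.

Otherwise $\frac12\varphi g$ has an $r$-contact at a unit vector. As above, we may take it to solve (1)–(2) exactly. It is then parametrized by $\varphi g$-arclength $\theta$. Reparametrize it by $d\theta=\varphi\,dt$, so that $g(\dot q,\dot q)=\varphi$. With primes denoting $\theta$-derivatives,
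$$\frac d{d\theta}(\varphi g_{AB}q'^B)-\tfrac12\partial_A(\varphi g)(q',q')=\frac1\varphi\Big[\frac d{dt}(g_{AB}\dot q^B)-\tfrac12(\partial_Ag)(\dot q,\dot q)-\tfrac12\partial_A\varphi\Big].$$
The bracket is the Euler–Lagrange covector of $\frac12g-V$.

Since $\Psi$ and $K$ are linear in the velocity, the other terms of (2) and (5) scale by the same factor $1/\varphi$. So the reparametrized germ, with the same $\lambda$, is an $r$-contact for $\frac12g-V$ at a nonzero velocity. This is a contradiction. ∎

## 8. Proof of Theorem D

Let $k=n-1$, with coordinates $(x_1,\dots,x_k,z)$ on $\mathbb R^n$. Take
$$D=\{\dot z=x_2\dot x_1\},\qquad L=\tfrac12\sum_a\dot x_a^2+\tfrac12(\dot z-x_2\dot x_1)^2 .$$
Since $[Y_2,Y_1]=\partial_z$, every point is curved. Here $K=(\dot x_2,-\dot x_1,0,\dots,0)$. The nonholonomic equations are $\ddot x_a=-Y_aV$, and the vakonomic equations are
$$\ddot x_a=-Y_aV-\lambda K_a,\qquad\dot\lambda=\partial_zV.\tag{7}$$

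For $V_0=-x_2$, the nonholonomic motions are
$$x_j=a_j+b_jt\ \ (j\ne2),\qquad x_2=a_2+b_2t+\tfrac{t^2}2,\qquad z=z_0+b_1\big(a_2t+b_2\tfrac{t^2}2+\tfrac{t^3}6\big).$$
Let $v_*\in D$ be the initial condition with $b_1=1$ and all other parameters zero. Put
$$h=z-\frac{x_1^3}6+\sum_{j=3}^kx_1^{2j-2}x_j+x_1^{2n-1}.$$
Along the motion from $v_*$ we have $h=t^{2n-1}$. The first variation with respect to the initial data is
$$\delta h=\delta z_0+t\,\delta a_2+\frac{t^2}2(\delta b_2-\delta a_1)-\frac{t^3}3\delta b_1+\sum_{j=3}^kt^{2j-2}(\delta a_j+t\,\delta b_j)+(2n-1)t^{2n-2}\delta a_1+O(t^{2n-1}).$$
The coefficients of $1,t,\dots,t^{2n-2}$ are linearly independent forms in the $2n-1$ parameters.

For a potential $V$ and a function $\tilde h$, let $T_{V,\tilde h}:D\to\mathbb R^{2n-1}$ give the first $2n-1$ Taylor coefficients of $\tilde h$ along the nonholonomic solution of $L-V$. We have shown that $v_*$ is a nondegenerate zero of $T_{V_0,h}$. Near $v_*$, the map $T_{V,\tilde h}$ depends continuously, in the $C^1$ sense, on finitely many derivatives of $V$ and $\tilde h$. Nondegenerate zeros persist under such perturbations.

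Put $V_\varepsilon=V_0+\varepsilon\int_0^zh\,dz$. Fix $\varepsilon\ne0$ so small that $T_{V_\varepsilon,h}$ has a nondegenerate zero near $v_*$. For $V$ in a small neighbourhood of $V_\varepsilon$, the function $\partial_zV/\varepsilon$ is close to $h$. So $T_{V,\,\partial_zV/\varepsilon}$ also has a zero near $v_*$.

This zero gives a nonholonomic motion $\gamma$ with $\dot\gamma(0)\ne0$ and $\partial_zV(\gamma(t))=O(t^{2n-1})$. Put
$$\lambda(t)=\int_0^t\partial_zV(\gamma(\tau))\,d\tau=O(t^{2n}).$$
Regard (7) and the constraint as a first-order system in $(x,z,\dot x,\lambda)$. The pair $(\gamma,\lambda)$ solves it up to an error $O(t^{2n})$. The exact solution with the same initial data therefore differs from it by $O(t^{2n+1})$ in these variables.

The full velocities, including $\dot z=x_2\dot x_1$, then differ by $O(t^{2n+1})$, so the positions differ by $O(t^{2n+2})$. This vakonomic motion has the same $(2n+1)$-jet as $\gamma$. ∎

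## References

* [ABB] A. Agrachev, D. Barilari, U. Boscain, *A Comprehensive Introduction to Sub-Riemannian Geometry*, Cambridge Univ. Press, 2020.
* [Al] D. Alekseevsky, Shortest and straightest geodesics in sub-Riemannian geometry, arXiv:1909.08275.
* [Bh] A. Bhowmick, The h-principle for maps transverse to bracket-generating distributions, *Pacific J. Math.* (2024).
* [CJT] Y. Chitour, F. Jean, E. Trélat, Genericity results for singular curves, *J. Differential Geom.* 73 (2006).
* [CLMM] J. Cortés, M. de León, D. Martín de Diego, S. Martínez, Geometric description of vakonomic and nonholonomic dynamics. Comparison of solutions, *SIAM J. Control Optim.* 41, 1389–1412; arXiv:math/0006183.
* [CM] M. Crampin, T. Mestdag, Anholonomic frames in constrained dynamics, *Dyn. Syst.* 25 (2010).
* [Co] J.-M. Coron, Linearized control systems and applications to smooth stabilization, *SIAM J. Control Optim.* 32 (1994).
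* [dPS] Á. del Pino, T. Shin, Microflexibility and local integrability of horizontal curves, arXiv:2009.14518.
* [Fa] M. Favretti, Equivalence of dynamics for nonholonomic systems with transverse constraints, *J. Dynam. Differential Equations* 10 (1998).
* [FB] O. Fernandez, A. Bloch, Equivalence of the dynamics of nonholonomic and variational nonholonomic systems for certain initial data, *J. Phys. A* 41 (2008).
* [JR] M. Jóźwikowski, W. Respondek, A comparison of vakonomic and nonholonomic dynamics with applications to non-invariant Chaplygin systems, arXiv:1310.8528.
* [Lem] N. Lemos, Complete inequivalence of nonholonomic and vakonomic mechanics, *Acta Mech.* (2022); arXiv:2105.02113.
* [Lew] A. D. Lewis, Nonholonomic and constrained variational mechanics, *J. Geom. Mech.* 12 (2020).
* [LM] A. D. Lewis, R. Murray, Variational principles for constrained systems: theory and experiment, *Internat. J. Non-Linear Mech.* 30 (1995).
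* [LS] A. D. Lewis, A. G. Shaltut, Invariance of subbundles and nonholonomic trajectories, arXiv:2504.19430.
* [Ma] R. Mañé, Generic properties and problems of minimizing measures of Lagrangian systems, *Nonlinearity* 9 (1996).
* [Na] T. Nagano, Linear differential systems with singularities and an application to transitive Lie algebras, *J. Math. Soc. Japan* 18 (1966).
* [So] E. Sontag, Universal nonsingular controls, *Systems Control Lett.* 19 (1992).
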